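\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ot}{\widetilde O}
\newcommand{\expit}{\operatorname{expit}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}

\title{Efficiency of the Undersmoothed Spline Highly Adaptive Lasso\\ without Smoothness of the Canonical Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study plug-in estimation of pathwise differentiable parameters with the $m$-th order Spline Highly Adaptive Lasso (HAL). Existing efficiency theorems require the canonical gradient to have bounded variation, or to be well approximated by the basis functions that the lasso selects. We show that for $m\ge1$ neither requirement is needed. Under regularity conditions on the loss and the design, a single fit with penalty of order $1/n$ is efficient for every parameter that has a square integrable gradient and a second order remainder. This holds in every fixed dimension, and the fit satisfies a uniform central limit theorem over every pregaussian class.

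We also show that the result is sharp. At $\lambda_n=1/n$ the fit converges at rate $n^{-m/(2m+1)}$ up to logarithms, and no estimator with the same efficiency property converges faster than $n^{-m/(2m+1)}$. For $m=0$ no estimator has this property, even if gradients are restricted to be bounded. On a continuous scale of smoothness classes, the property is attainable if and only if the smoothness exceeds $1/2$. We apply the theorem to the treatment specific mean with an arbitrary measurable propensity score, and to functionals of a density.
\end{abstract}

\section{Introduction}

Suppose that we observe $n$ independent copies of $O\sim P_0$ and wish to estimate a smooth feature $\Psi(Q_0)$ of a function $Q_0$, such as a regression function or a log-density. The plug-in estimator $\Psi(Q_n)$ is efficient if it is asymptotically linear with influence curve equal to the canonical gradient. One-step and targeted estimators achieve this by correcting a fit for one given $\Psi$. An undersmoothed fit can serve many parameters at once (Newey, 1994; Shen, 1997).

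The HAL minimum loss estimator, or HAL-MLE, is a lasso over tensor products of splines (Benkeser and van der Laan, 2016; van der Laan, 2017). Van der Laan, Benkeser and Cai (2019), henceforth VBC, introduced its $m$-th order version and proved efficiency of the undersmoothed plug-in estimator. Besides an undersmoothing condition, their theorem assumes that the canonical gradient has bounded sectional variation. It also assumes that the gradient is approximated well enough by scores formed from the selected basis functions, with bounded multipliers of the fitted coefficients. This is a condition on the output of the lasso, and in their examples it is assumed rather than derived.

Later results retain conditions of one of these two types. Qiu, Luedtke and Carone (2021) avoid the approximation condition for $m=0$, but need a gradient of bounded variation and a tuning parameter that accounts for its norm. Van der Laan (2023), Hou et al.\ (2026) and Garc\'ia Meixide et al.\ (2026) use approximation properties of the selected working model or Donsker conditions on the influence curves. More is known for estimators that are linear in the outcome. Hirshberg, Maleki and Zubizarreta (2019) show that kernel ridge regression with a penalty of order $1/n$ estimates a treatment specific mean efficiently with essentially no smoothness of the propensity score. Hirshberg and Wager (2021) allow any square integrable Riesz representer, using weights constructed for the given parameter.

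This article asks whether the undersmoothed HAL-MLE is efficient for \emph{all} pathwise differentiable parameters with a second order remainder. Theorem~\ref{main} shows that it is when $m\ge1$, and that the choice $\lambda_n=1/n$ suffices. Theorems~\ref{lower} and~\ref{threshold} show that for $m=0$ the answer is negative for every estimator, and they locate the exact smoothness threshold.

The score equations of the lasso control only smooth directions, so the proof needs another mechanism. We show that, up to $O_P(n^{-1/2})$ in $L^2$, the error $Q_n-Q_0$ equals a lasso fitted to pure Gaussian noise. That fit is an odd Lipschitz function of the noise. Each of its linear functionals is therefore centered and of order $n^{-1/2}$, however rough the functional is. Efficiency then extends from smooth gradients to all gradients by continuity. The scale $1/n$ and the approximation of a rough gradient by a smooth one have counterparts in Hirshberg et al.\ (2019). Gaussian concentration of convex penalized estimators is used by Bellec and Tsybakov (2017).

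Section~\ref{s2} defines the estimator and Section~\ref{s3} states the main results. Sections~\ref{s4} and~\ref{s5} treat the two examples of VBC, and Section~\ref{s6} discusses what remains open. The proofs of the main results are in the Appendix.

\section{The functional estimation problem and the Spline HAL-MLE}\label{s2}

We write $Pf=\int f\,dP$ and $P_n$ for the empirical measure. Functions are defined on $[0,1]^k$, with $k$ fixed. The Lebesgue $L^2$ norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_p$ is the Lebesgue $L^p$ norm. The symbols $\Ot$ and $\Ot_P$ hide fixed powers of $\log n$, and $c$ is a constant that may change from line to line.

\subsection{Spline smoothness classes}

For real $\alpha\ge0$, consider the univariate functions
\[
x^l/l!\quad(l\in\mathbb N_0,\ l<\alpha),\qquad (x-u)_+^\alpha/\alpha!\quad(u\in[0,1]).
\]
Here $\alpha!$ is defined by the gamma function and $(x-u)_+^0=I(x\ge u)$. Let $\{\phi_t\}$ be their $k$-fold tensor products. Define $\|f\|_{v,\alpha}$ as the infimum of the total masses $\int|d\beta|$ over signed measures with $f=\int\phi_t\,d\beta(t)$, and put $D^\alpha=\{f:\|f\|_{v,\alpha}<\infty\}$. For an integer $m$, this is the $m$-th order class of VBC in its spline representation, and $\|\cdot\|_{v,m}$ is the $m$-th order sectional variation norm. Non-integer $\alpha$ is used only in Section~\ref{sharp}.

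\subsection{The loss function}

We consider losses of the form
\[
L(Q)(O)=\int\ell(Q(x),x,O)\,\mu_O(dx),
\]
where $\mu_O$ is a measure determined by $O$, and $\ell$ is measurable and bounded when its first argument is bounded. Let $\ell'$ and $\ell''$ be the derivatives in the first argument at $Q_0(x)$. The score and the Hessian are
\[
S(f)(O)=-\int\ell'f\,d\mu_O,\qquad H(f,g)=P_0\int\ell''fg\,d\mu_O .
\]
{\bf Assumptions:} For some constant $K\ge1$:
\begin{itemize}
\item[(A1)] $\mu_O([0,1]^k)\le K$ and $E\mu_O(dx)\le K\,dx$.
\item[(A2)] $t\mapsto\ell(t,x,O)$ is convex, and on $|t-Q_0(x)|\le1/K$ its first three derivatives exist and are bounded by $K$.
\item[(A3)] $P_0S(f)=0$ and $H(f,f)\ge\|f\|^2/K$ for all $f\in L^2$.
\item[(A4)] $P_0S(f)^2\ge\|f\|^2/K$ for all $f\in L^2$. Alternatively, $S(1)=0$ and this inequality holds whenever $\int f=0$.
\end{itemize}
These imply $H(f,f)\le K^2\|f\|^2$ and $P_0S(f)^2\le K^4\|f\|^2$. With $\mu_O=\delta_X$ they cover least squares and logistic regression, provided that the outcome is bounded, its conditional variance is bounded below, and the density of $X$ is bounded above and below. Section~\ref{s5} treats densities. No smoothness of the design density or of the conditional variance is assumed.

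\subsection{The penalized Spline HAL-MLE}

Fix an integer $m\ge1$. Let $U_n\subset[0,1]$ be a nonrandom closed set that comes within $n^{-1/2}$ of every point, for example a finite grid or the whole interval. Define $J_n$ in the same way as $\|\cdot\|_{v,m}$, but with all knots in $U_n$. Then $J_n\ge\|\cdot\|_{v,m}\ge\|\cdot\|_\infty$. The balls of $J_n$ are compact in supremum norm, because $t\mapsto\phi_t$ is continuous on a compact index set. Moving each knot to a nearest point of $U_n$ turns any $f\in D^m$ into a function $f^{[n]}$ with
\begin{equation}\label{move}
J_n(f^{[n]})\le\|f\|_{v,m},\qquad \|f^{[n]}-f\|_\infty\le kn^{-1/2}\|f\|_{v,m}.
\end{equation}
The estimator is any
\begin{equation}\label{hal}
Q_n\in\arg\min_Q\ \{P_nL(Q)+\lambda_nJ_n(Q)\}.
\end{equation}
It also minimizes $P_nL$ subject to $J_n(Q)\le C_n$, with $C_n=J_n(Q_n)$.

\paragraph{Remark: The undersmoothing criterion.}
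The criterion of VBC is the smallest absolute empirical score among the basis functions with non-zero coefficient. For a finite grid, the optimality conditions of \eqref{hal} show that all these absolute scores equal $\lambda_n$. Their condition thus reads $\lambda_n=o(n^{-1/2})$. We take the same quantity to be of order $1/n$, and we do not require $C_n$ to stay bounded.

\section{Efficiency of the Spline HAL-MLE for all pathwise differentiable parameters}\label{s3}

\subsection{The target parameter}

Suppose that, for $Q$ uniformly close to $Q_0$,
\begin{equation}\label{param}
\Psi(Q)-\Psi(Q_0)=\dot\Psi(Q-Q_0)+O(\|Q-Q_0\|_4^2),
\end{equation}
where $\dot\Psi$ is a bounded linear functional on $L^2$. A remainder of order $\|Q-Q_0\|^2$ is a special case. By (A3), $\dot\Psi=H(h,\cdot)$ for a unique $h\in L^2$. In nonparametric regression and density models, $D^*=S(h)$ is the canonical gradient, and boundedness of $\dot\Psi$ is the usual condition for a finite efficiency bound (Newey, 1994). We assume nothing further about $h$.

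\subsection{The efficiency theorem}

Define
\[
\gamma_m=\frac{(2m+1)(2m+2)}{(2m+3)(4m+3)},\qquad \kappa_m=\tfrac12+(m+\tfrac12)\gamma_m .
\]
We have $\kappa_m\ge\kappa_1=71/70$, so the theorem below allows $\lambda_n=b/n$ for every $b>0$. Call $\cH\subset L^2$ \emph{pregaussian} if the isonormal Gaussian process on $L^2$ has a version that is bounded and uniformly $\|\cdot\|$-continuous on $\cH$.

\begin{theorem}\label{main}
Let $m\ge1$ and $Q_0\in D^m$, and assume (A1)--(A4). Let $\lambda_n$ be nonrandom, with $n^{-\kappa}\le\lambda_n=O(1/n)$ for some $\kappa<\kappa_m$ and all large $n$. Put $N=(\sqrt n\lambda_n)^{-2/(2m+1)}$. Then a minimizer \eqref{hal} exists with probability tending to one, and every choice of minimizer has the following properties.
\begin{itemize}
\item[(i)] $\|Q_n-Q_0\|=\Ot_P(\sqrt{N/n})$, $\|Q_n-Q_0\|_4=o_P(n^{-1/4})$ and $\|Q_n-Q_0\|_\infty=o_P(1)$. For $\lambda_n=1/n$ the first rate is $\Ot_P(n^{-m/(2m+1)})$.
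\item[(ii)] For every $h\in L^2$, $\ H(h,Q_n-Q_0)=P_nS(h)+o_P(n^{-1/2})$.
\item[(iii)] For every $\Psi$ satisfying \eqref{param},
\[
\Psi(Q_n)-\Psi(Q_0)=P_nD^*+o_P(n^{-1/2}).
\]
Thus $\Psi(Q_n)$ is asymptotically efficient in any model in which $D^*$ is the canonical gradient.
\item[(iv)] For every pregaussian $\cH$, the process $h\mapsto\sqrt n\,H(h,Q_n-Q_0)$ converges weakly in $\ell^\infty(\cH)$ to a centered Gaussian process with covariance $P_0S(h)S(h')$.
\end{itemize}
The assumption $Q_0\in D^m$ can be replaced by the existence of nonrandom functions $g_n$ with
\begin{equation}\label{approx}
\|g_n-Q_0\|_\infty\to0,\qquad \|g_n-Q_0\|^2+\lambda_nJ_n(g_n)=O(1/n).
\end{equation}
\end{theorem}

The choice $\lambda_n=1/n$ does not depend on $\Psi$, on $k$ or on the norm of $Q_0$. In (iv) the class $\{S(h):h\in\cH\}$ need not be Donsker. Gin\'e and Nickl (2008) obtained limit theorems of this kind for kernel density estimators. Under the first alternative in (A4), the Sudakov--Fernique inequality shows that the limit process is tight only if $\cH$ is pregaussian, so the range of (iv) cannot be enlarged.

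\subsection{Sharpness of the rate and of the smoothness assumption}\label{sharp}

Consider the model in which $X$ is uniform on $[0,1]^k$ and $Y$ given $X$ is Bernoulli with mean $\expit Q(X)$. Let $\mathcal B^\alpha=\{Q:\|Q\|_{v,\alpha}<1\}$. This model satisfies (A1)--(A4) with the log-likelihood loss.

\begin{theorem}\label{lower}
Let $\alpha\ge0$ and let $\hat Q_n$ be any $L^2$-valued estimator.
\begin{itemize}
\item[(a)] Suppose that $\|\hat Q_n-Q\|=o_P(n^{-\alpha/(2\alpha+1)})$ under each $Q\in\mathcal B^\alpha$. Then there are $Q_0\in\mathcal B^\alpha$ and $h\in L^2$ such that $\sqrt n\langle h,\hat Q_n-Q_0\rangle$ is not bounded in probability under $Q_0$.
\item[(b)] If the rate is $o_P(n^{-(2\alpha+1)/(4\alpha+4)})$, then $h$ can be taken bounded.
\end{itemize}
\end{theorem}

By (a), the rate in Theorem~\ref{main}(i) at $\lambda_n=1/n$ is optimal, up to logarithms, among all estimators that satisfy (ii). Part (b) with $\alpha=0$ applies to any zero order HAL-MLE that has the $o_P(n^{-1/4})$ rate on which the theory of VBC rests. Such an estimator fails to be even $\sqrt n$-consistent for some linear parameter with a bounded gradient. Bickel and Ritov (2003) showed that minimax rates are incompatible with plug-in efficiency over very large classes of functionals. Theorem~\ref{lower} gives the rate at which this conflict begins for the classes $D^\alpha$, with failure at one fixed pair $(Q_0,h)$.

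\begin{theorem}\label{threshold}
In the same model, an estimator whose plug-in is efficient at every $Q\in\mathcal B^\alpha$, both for $\int Q^2$ and for all $\langle h,Q\rangle$ with $h\in L^2$, exists if and only if $\alpha>1/2$. For $\alpha>1/2$, a Spline HAL-MLE of suitable order and penalty is such an estimator, and it satisfies all conclusions of Theorem~\ref{main}. For $\alpha=0$, no such estimator exists even if $h$ is restricted to bounded functions.
\end{theorem}

\section{Example: The treatment specific mean}\label{s4}

Let $O=(W,A,Y)$ with $A$ and $Y$ binary. Write $\bar G_0(W)=E(A\mid W)$ and $\bar Q_0(W)=E(Y\mid A=1,W)=\expit Q_0(W)$. The target is $\psi_0=P_0\bar Q_0$. We use $\mu_O=\delta_W$ and $\ell(t,x,O)=A\{\log(1+e^t)-Yt\}$, and set $\bar Q_n=\expit Q_n$.

\begin{theorem}
Suppose that $W$ has a density on $[0,1]^k$ that is bounded above and below, that $Q_0\in D^m$ with $m\ge1$, and that $\bar G_0$ is any measurable function bounded away from zero. With $\lambda_n$ as in Theorem~\ref{main},
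\[
P_n\bar Q_n-\psi_0=P_n\Big\{\frac{A}{\bar G_0}(Y-\bar Q_0)+\bar Q_0-\psi_0\Big\}+o_P(n^{-1/2}),
\]
so that $P_n\bar Q_n$ is asymptotically efficient.
\end{theorem}

\begin{proof}
Put $v=\bar Q_0(1-\bar Q_0)$ and $\Delta=Q_n-Q_0$. Here $S(f)=Af(W)(Y-\bar Q_0)$ and $H(f,f)=P_0S(f)^2=P_0(\bar G_0vf^2)$, so (A1)--(A4) hold. Taylor expansion gives
\[
P_n\bar Q_n-\psi_0=(P_n-P_0)\bar Q_0+H(1/\bar G_0,\Delta)+(P_n-P_0)(v\Delta)+O(P_n\Delta^2).
\]
The last two terms are $o_P(n^{-1/2})$ by \eqref{small} and \eqref{equi} in the Appendix. Now apply Theorem~\ref{main}(ii) with $h=1/\bar G_0$.
\end{proof}

The propensity score is neither estimated nor assumed to be approximable at any rate. Fitting each treatment arm separately gives the corresponding result for the average treatment effect.

\section{Example: The integral of the squared density and other density functionals}\label{s5}

Let $O$ have density $p_0=e^{Q_0}$ on $[0,1]^k$. We use the loss $L(Q)(O)=-Q(O)+\int e^Q$ of Silverman (1982). It has the required form with $\mu_O=\delta_O+dx$, and with $\ell=-t$ at $x=O$ and $\ell=e^t$ elsewhere. Let $p_n=e^{Q_n}/\int e^{Q_n}$.

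\begin{theorem}
Suppose that $\log p_0\in D^m$ with $m\ge1$, and let $\lambda_n$ be as in Theorem~\ref{main}. Then $\int p_n^2$ is asymptotically efficient for $\int p_0^2$. Moreover, $\int hp_n=P_nh+o_P(n^{-1/2})$ for every $h\in L^2$, in particular for the indicator of every Borel set.
\end{theorem}

\begin{proof}
We have $S(f)=f-P_0f$ and $H(f,g)=\int fgp_0$. Since $p_0$ is bounded above and below, (A1)--(A3) and the second alternative of (A4) hold. The optimality condition in the direction of the constant function gives $|\int e^{Q_n}-1|\le\lambda_n$, so the normalization is negligible. The maps $Q\mapsto\int e^{2Q}$ and $Q\mapsto\int he^Q$ satisfy \eqref{param} with representers $2p_0$ and $h$. For the second map the remainder is at most $c\int|h|(Q-Q_0)^2\le c\|h\|\|Q-Q_0\|_4^2$. Apply Theorem~\ref{main}(iii).
\end{proof}

\section{Discussion}\label{s6}

For splines of order at least one, regularity of the canonical gradient can be replaced entirely by undersmoothing. The cost is an $L^2$ rate of $n^{-m/(2m+1)}$ in place of $n^{-(m+1)/(2m+3)}$, up to logarithms, and Theorem~\ref{lower} shows that every method pays this cost. For the zero order class, efficiency for all parameters is impossible.

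Theorem~\ref{main} does not contain every case of the theorem of VBC. It assumes a convex loss of the form in Section~\ref{s2}, a continuous design with density bounded above and below, and nonrandom knots and penalty. We do not treat knots placed at the observations or a penalty selected from the data. We also leave open whether a zero order HAL-MLE, undersmoothed so far that its rate is no better than $n^{-1/4}$, can be efficient for all linear parameters with bounded gradient. Finally, our results are asymptotic and we have not studied finite-sample performance.

\appendix
\section*{Appendix}

Vector norms are written $|\cdot|_p$. We use the following standard inequalities.
\begin{itemize}
\item \emph{Bernstein.} If $f_1,\dots,f_d$ are bounded by $b$ and have variance at most $\sigma^2$, then
\[
E\max_\nu|(P_n-P_0)f_\nu|\le c\{\sigma\sqrt{\log(2d)/n}+b\log(2d)/n\}.
\]
\item \emph{Matrix Bernstein} (Tropp, 2015). For i.i.d.\ positive semidefinite $d\times d$ matrices with operator norms $\|A_i\|\le b$ and $\|EA_i\|\le\sigma^2$,
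\[
E\Big\|n^{-1}\sum_iA_i-EA_1\Big\|\le c\{\sigma\sqrt{b\log(2d)/n}+b\log(2d)/n\}.
\]
\item \emph{Gaussian concentration.} A $b$-Lipschitz function of a standard Gaussian vector, after centering, has subgaussian norm at most $cb$.
\item \emph{Hypercontractivity.} For $p\ge2$, the $L^p$ norm of a Gaussian chaos of degree $q$ is at most $p^{q/2}$ times its $L^2$ norm.
\end{itemize}

\section{A Gaussian coupling in the maximum norm}

The next lemma adapts the Hermite expansion method of Bonis (2020) to the maximum norm. See Zhai (2018) for the Euclidean norm, and Cattaneo et al.\ (2026) for other couplings and a survey.

\begin{lemma}\label{couple}
Let $V_1,\dots,V_n$ be i.i.d.\ centered vectors in $\mathbb R^d$. Suppose that their covariance $\Sigma$ is invertible, with diagonal entries at most $\sigma^2$, and that $|\Sigma^{-1/2}V_1|_2\le B$. Put $p=2+\log d$ and assume $pB^2\le n$. On an extension of the probability space there is $\zeta\sim N(0,\Sigma)$ such that, for a universal constant $c$,
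\[
E\Big|n^{-1/2}\sum_iV_i-\zeta\Big|_\infty\le c\,\sigma pB\,\frac{\log(en)}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Rescale so that $\sigma=1$. Put $U_i=\Sigma^{-1/2}V_i$ and $X=n^{-1/2}\sum_iU_i$, and note that $d=E|U_1|_2^2\le B^2$. Define $\|u\|_*=|\Sigma^{1/2}u|_\infty=\max_\nu|w_\nu\cdot u|$, where $|w_\nu|_2\le1$. Let $Z$ be an independent standard Gaussian vector. By Kantorovich--Rubinstein duality and mollification, it suffices to bound $|EF(X)-EF(Z)|$ for smooth $F$ with $|\nabla F\cdot u|\le\|u\|_*$.

Let $X_\theta=X\cos\theta+Z\sin\theta$ and $\theta_0=B\sqrt{p/n}\le1$. Both $E\|X\|_*$ and $(E\|Z\|_*^2)^{1/2}$ are at most $c\sqrt p$, the former by Bernstein's inequality. Hence
\[
|EF(X_{\theta_0})-EF(X)|\le c\theta_0\sqrt p=cpB/\sqrt n .
\]

Fix $\theta\in[\theta_0,\pi/2)$ and put $s=\cot\theta/\sqrt n$, so that $sB\sqrt p\le1$. By exchangeability,
\[
\frac d{d\theta}EF(X_\theta)=E[\nabla F(X_\theta)\cdot(Z\cos\theta-\sqrt n\,U_1\sin\theta)].
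\]
The vector $Y=X_\theta-n^{-1/2}U_1\cos\theta$ is independent of $U_1$, and replacing $Z$ by $Z+sU_1$ in $Y$ gives $X_\theta$. Write $\cE(v)=\exp(v\cdot Z-|v|_2^2/2)$, so that $Eg(Z+v)=E[g(Z)\cE(v)]$. Since $\sqrt n\sin\theta=s^{-1}\cos\theta$, the derivative equals $\cos\theta\,E[\nabla F(Y)\cdot R]$, where
\begin{align*}
R&=E_U\big[\{Z-(s+s^{-1})U\}\cE(sU)\big]\\
&=Z\,E_U[\cE(sU)-1]-sE_U[U\cE(sU)]-s^{-1}E_U\big[U\{\cE(sU)-1-sU\cdot Z\}\big].
\end{align*}
Here $E_U$ integrates over a copy $U$ of $U_1$ with $Z$ fixed. The second line uses $EU=0$ and $EUU^\top=I$. We bound the expected $\|\cdot\|_*$ norm of each of the three terms. Let $U'$ be another independent copy, and recall that $E[\cE(v)\cE(v')]=e^{v\cdot v'}$.

The scalar factor in the first term has second moment $Ee^{s^2U\cdot U'}-1\le s^4d$, because $e^x\le1+x+x^2$ for $|x|\le1$. By Cauchy--Schwarz this term contributes at most $c\sqrt p\,s^2\sqrt d\le cpsB$. The second term contributes at most $sB$.

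For the third term, fix $w=w_\nu$. The variable $w\cdot E_U[U\{\cE(sU)-1-sU\cdot Z\}]$ is a sum of Gaussian chaoses of degrees $q\ge2$. The one of degree $q$ has second moment
\[
\frac{s^{2q}}{q!}E[(w\cdot U)(w\cdot U')(U\cdot U')^q]\le\frac{s^{2q}}{q!}B^{2q-4}E[(w\cdot U)^2(U\cdot U')^2]\le\frac{s^{2q}B^{2q-2}}{q!}.
\]
By hypercontractivity the sum has $L^p$ norm at most $\sum_{q\ge2}p^{q/2}s^qB^{q-1}/\sqrt{q!}\le cps^2B$. Taking the maximum over $\nu$ costs a factor $d^{1/p}\le e$, so the third term contributes at most $cpsB$.

The derivative is therefore at most $cpB\cot\theta/\sqrt n$ in absolute value. Integrating over $[\theta_0,\pi/2]$ and using $\theta_0\ge n^{-1/2}$ proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We assume \eqref{approx}. If $Q_0\in D^m$, it holds with $g_n=Q_0^{[n]}$ by \eqref{move}. Write $\lambda=\lambda_n$ and $a=m+1/2$, so that $\lambda=n^{-1/2}N^{-a}$ and $N\ge cn^{1/(2a)}$. Define $\epsilon>0$ by $(\kappa-1/2)/(a\gamma_m)=1-2\epsilon$, and put
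\[
C=n^{-1/2}N^{a+1},\qquad M_*=N^{(a+1)/(a+1/2)},\qquad M=n^\epsilon N^{(a+1)/a}.
\]
The exponents of $N$ in $M_*$ and $M$ add up to $1/\gamma_m$. For large $n$ we thus have $N\le M_*\le M$ and
\begin{equation}\label{scales}
M_*M\le n^{1-\epsilon},\qquad \lambda C=N/n,\qquad CM_*^{-a}=\sqrt{M_*/n},\qquad CM^{-a}=n^{-1/2-a\epsilon}.
\end{equation}

\subsection{Multiscale bounds}

We use the piecewise polynomial wavelets of Alpert (1993). In one dimension, level $0$ is an orthonormal basis of the polynomials of degree at most $m$, chosen to include the constant $1$. For $j\ge1$, take on each dyadic interval of length $2^{1-j}$ an orthonormal basis of the functions that are polynomials of degree at most $m$ on its two halves and are orthogonal to all such polynomials on the whole interval.

Tensor products give an orthonormal basis $\{\psi_\nu:\nu\in\Lambda_j,\ j\in\mathbb N_0^k\}$ of $L^2$. Put $|j|=\sum_ij_i$. Each function of level $j$ is bounded by $c2^{|j|/2}$ and is supported on one \emph{cell} of a partition into boxes of volume comparable to $2^{-|j|}$. Each cell carries $(m+1)^k$ of these functions. We write $f_\nu=\langle f,\psi_\nu\rangle$.

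A univariate spline $(x-u)_+^m$ has non-zero coefficients on at most one interval of level $j$, and these are $O(2^{-aj})$. The polynomial factors have coefficients at level $0$ only. Taking products and integrating against $\beta$ gives
\begin{equation}\label{coef}
\sum_{\nu\in\Lambda_j}|f_\nu|\le c\,2^{-a|j|}\|f\|_{v,m}.
\end{equation}
Since $m\ge1$, the wavelet series of $f\in D^m$ converges uniformly to $f$. Splitting at $2^{|j|}=T$ and applying Cauchy--Schwarz to the lower levels, we obtain
\begin{equation}\label{ell1}
|f|_1:=\sum_\nu|f_\nu|\le\omega_n\big(\sqrt T\,\|f\|+T^{-a}\|f\|_{v,m}\big),\qquad 1\le T\le n,
\end{equation}
where $\omega_n=c(\log n)^k$.

Call a level, and its indices $\nu$, \emph{low} if $2^{|j|}\le M$ and \emph{high} otherwise. There are $\Ot(1)$ low levels and $\Ot(M)$ low indices. Let $\Pi$ be the projection onto the low levels and $\Pi^\perp=I-\Pi$. Put $\bar\mu_n=dx+n^{-1}\sum_i\mu_{O_i}$. Let $\|\cdot\|_{n,p}$ be the $L^p(\bar\mu_n)$ norm, with the supremum norm for $p=\infty$. Finally, let $S_n(f)=P_nS(f)$ and $H_n(f,g)=P_n\int\ell''fg\,d\mu_O$. Both $|H_n(f,g)|$ and $|H(f,g)|$ are at most $K^2\|fg\|_{n,1}$.

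\begin{lemma}\label{emp}
Uniformly over all levels $j$, every cell of level $j$ has $\bar\mu_n$-measure $\Ot_P(1)\max(2^{-|j|},M^{-1})$. Uniformly over $f,g\in D^m$:
\begin{itemize}
\item[(a)] $\|\Pi^\perp f\|_{n,p}\le\Ot_P(M^{-m-1/p})\|f\|_{v,m}$ for $p\in\{1,2,4,\infty\}$;
\item[(b)] $\|\Pi f\|_\infty\le\Ot(\sqrt M)\|f\|$ and $\|\Pi f\|_{n,2}\le O_P(1)\|f\|$;
\item[(c)] $|(H_n-H)(\Pi f,\Pi g)|\le\Ot_P(\sqrt{M/n})\|f\|\|g\|$;
\item[(d)] $|S_n(\Pi^\perp f)|\le\Ot_P(n^{-1/2}M^{-a})\|f\|_{v,m}$.
\end{itemize}
\end{lemma}

\begin{proof}
By (A1) and Bernstein's inequality, the largest cell measure at a low level has expectation at most $c(2^{-|j|}+n^{-1}\log n)\le c2^{-|j|}$. This gives the first claim for the $\Ot(1)$ low levels. Each cell of a high level lies in a cell of a low level $j'$ with $2^{|j'|}>M/2$, which gives the claim for high levels. Thus $\|\psi_\nu\|_{n,p}\le\Ot_P(M^{-1/p})2^{|j|/2}$ at high levels, and \eqref{coef} yields (a).

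The vector $\psi(x)$ of low basis functions satisfies $|\psi(x)|_2^2\le\Ot(M)$, which proves the first part of (b). Matrix Bernstein, applied to $\int\psi\psi^\top d\mu_O$ and to $\int\ell''\psi\psi^\top d\mu_O$, proves the second part of (b) and (c).

For (d), Bernstein's inequality gives
\[
E\max_{\nu\in\Lambda_j}|S_n(\psi_\nu)|\le c(1+|j|)(n^{-1/2}+2^{|j|/2}n^{-1}).
\]
Multiply by $2^{-a|j|}$ and sum over high levels. The result is $\Ot(n^{-1/2}M^{-a}+n^{-1}M^{-m})$, which is $\Ot(n^{-1/2}M^{-a})$ because $M\le n$. Now use \eqref{coef} and Markov's inequality.
\end{proof}

\subsection{The lasso fitted to Gaussian noise}

Apply Lemma~\ref{couple} to the vectors $V_i=(S(\psi_\nu)(O_i))_{\nu\text{ low}}$. Under the second alternative in (A4), first omit the constant basis function, whose score is zero, and set the corresponding coordinate of $\zeta$ to zero. The eigenvalues of $\Sigma$ lie in $[1/K,K^4]$, and we may take $B=\Ot(\sqrt M)$. We obtain a centered Gaussian vector $\zeta$, with covariance at most $K^4I$, such that the functional $\xi(f)=n^{-1/2}\sum_{\nu\text{ low}}\zeta_\nu f_\nu$ satisfies
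\begin{equation}\label{coupled}
|S_n(\Pi f)-\xi(f)|\le\Ot_P(\sqrt M/n)\,|f|_1\quad\text{uniformly in }f.
\end{equation}
Define
\[
\Gamma=\arg\min_{f\in L^2}\ \{\tfrac12H(f,f)-\xi(f)+\lambda J_n(f)\}.
\]
The objective is strongly convex and lower semicontinuous, so $\Gamma$ exists and is unique. It satisfies the variational inequality
\begin{equation}\label{vi}
T_n(\delta):=H(\Gamma,\delta)-\xi(\delta)+\lambda\{J_n(\Gamma+\delta)-J_n(\Gamma)\}\ge0\quad\text{for all }\delta .
\end{equation}

\begin{lemma}\label{gauss}
\begin{itemize}
\item[(a)] For nonrandom $g\in L^2$, the variables $\sqrt n\langle g,\Gamma\rangle$ and $\sqrt n\,H(g,\Gamma)$ are centered and have subgaussian norm at most $c\|g\|$.
\item[(b)] $\|\Gamma\|=\Ot_P(\sqrt{N/n})$. There is a nonrandom $\bar C$ with $C\le\bar C=\Ot(C)$ such that $P(J_n(\Gamma)\le\bar C)\to1$.
\item[(c)] $\|\Gamma\|_\infty=\Ot_P(\sqrt{M/n})$ and $\|\Gamma\|_{n,4}=o_P(n^{-1/4})$.
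\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $J_n$ is even, $\Gamma$ is an odd function of $\zeta$. Let $\Gamma'$ and $\xi'$ correspond to another value $\zeta'$. Adding the two variational inequalities gives
\[
H(\Gamma-\Gamma',\Gamma-\Gamma')\le(\xi-\xi')(\Gamma-\Gamma'),
\]
and hence $\|\Gamma-\Gamma'\|\le Kn^{-1/2}|\zeta-\zeta'|_2$. Symmetry of $\zeta$ and Gaussian concentration prove (a).

(b) With probability tending to one, $|\zeta|_\infty\le\log n$. On this event, compare the objective at $\Gamma$ with its value at $0$, and use \eqref{ell1} with $T=N(2\omega_n\log n)^{1/a}$. This gives
\[
\frac{\|\Gamma\|^2}{2K}+\lambda J_n(\Gamma)\le\frac{\log n}{\sqrt n}|\Gamma|_1\le\Ot(\sqrt{N/n})\|\Gamma\|+\frac\lambda2J_n(\Gamma).
\]
Thus $\|\Gamma\|^2+\lambda J_n(\Gamma)=\Ot(N/n)$ on this event, and (b) follows from $\lambda C=N/n$.

(c) By Lemma~\ref{emp}(a) and \eqref{scales}, uniformly over $f$ with $J_n(f)\le4\bar C$,
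\begin{equation}\label{tail}
\|\Pi^\perp f\|_{n,p}=\Ot_P\big(n^{-1/2-a\epsilon}M^{1/2-1/p}\big).
\end{equation}
Since $M\le n$, this proves both bounds for $\Pi^\perp\Gamma$. By (a), $\max_{\nu\text{ low}}|\Gamma_\nu|=\Ot_P(n^{-1/2})$. The component $\Gamma_j$ of $\Gamma$ at a low level $j$ therefore has supremum norm $\Ot_P(\sqrt{2^{|j|}/n})$, which proves the first bound. For the second, the bound on cell measures and \eqref{coef} give
\begin{align*}
\|\Gamma_j\|_{n,4}^4&\le\Ot_P(2^{|j|})\sum_{\nu\in\Lambda_j}\Gamma_\nu^4
\le\Ot_P(2^{|j|}n^{-3/2})\sum_{\nu\in\Lambda_j}|\Gamma_\nu|\\
&\le\Ot_P(n^{-2})\,2^{|j|}\min\big(2^{|j|},N^{a+1}2^{-a|j|}\big)\le\Ot_P(N^2/n^2),
\end{align*}
where the last step uses $a\ge1$. Sum the norms over the low levels and use $N^2\le n^{1-\epsilon}$.
\end{proof}

\subsection{Comparison of the HAL-MLE with the Gaussian fit}

Put $e_n=g_n-Q_0$. By \eqref{approx} and Markov's inequality, $\|e_n\|_{n,2}=O_P(n^{-1/2})$, and so $\|e_n\|_{n,4}^2\le\|e_n\|_\infty\|e_n\|_{n,2}=o_P(n^{-1/2})$. For $\rho>0$ let
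\[
\cK_\rho=\{\delta:\ \|\delta\|\le\rho n^{-1/2},\ J_n(\delta)\le3\bar C\}.
\]

\begin{lemma}\label{compare}
For each $\eta>0$ there is a $\rho$ such that, for large $n$ and with probability at least $1-\eta$, minimizers \eqref{hal} exist and all have the form $Q_0+e_n+\Gamma+\delta$ with $\delta\in\cK_\rho$.
\end{lemma}

\begin{proof}
Fix $\rho$ and work on the event $J_n(\Gamma)\le\bar C$. All bounds below are uniform over $\delta\in\cK_\rho$. From \eqref{ell1} with $T=M_*$, Lemma~\ref{emp}(b) and \eqref{tail},
\begin{equation}\label{delta}
|\delta|_1=\Ot(\sqrt{M_*/n}),\qquad\|\delta\|_\infty=\Ot_P(\sqrt{M/n}),\qquad\|\delta\|_{n,2}\le\frac{\rho\,O_P(1)+o_P(1)}{\sqrt n},
\end{equation}
where the $O_P(1)$ factor does not depend on $\rho$.

{\bf The score:} By \eqref{coupled}, Lemma~\ref{emp}(d) and \eqref{scales},
\[
|S_n(\delta)-\xi(\delta)|=n^{-1}\,\Ot_P\big(\sqrt{M_*M/n}+n^{-a\epsilon}\big)=o_P(1/n).
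\]

{\bf The Hessian:} For $f=\Gamma$ or $f=\delta$, split $(H_n-H)(f,\delta)$ into its values at the three pairs $(\Pi f,\Pi\delta)$, $(\Pi^\perp f,\Pi\delta)$ and $(f,\Pi^\perp\delta)$.
\begin{itemize}
\item The first is $n^{-1}\Ot_P(\sqrt{MN/n})$, by Lemma~\ref{emp}(c).
\item The second is at most $c\|\Pi^\perp f\|_{n,2}\|\Pi\delta\|_{n,2}=\Ot_P(n^{-1-a\epsilon})$, by \eqref{tail}.
\item The third is at most $c\|f\|_\infty\|\Pi^\perp\delta\|_{n,1}=\Ot_P(n^{-1-a\epsilon})$, by \eqref{tail} and $\|f\|_\infty=\Ot_P(\sqrt{M/n})$.
\end{itemize}
Hence $(H_n-H)(f,\delta)=o_P(1/n)$.

{\bf The third order term:} Put $\Delta_0=e_n+\Gamma$. Both $\Delta_0$ and $\delta$ tend to zero uniformly in probability, so (A2) gives
\begin{align*}
P_nL(Q_0+\Delta_0+\delta)-P_nL(Q_0+\Delta_0)={}&-S_n(\delta)+H_n(\Delta_0+\delta/2,\delta)\\
&+O\big(\|\Delta_0\|_{n,4}^2\|\delta\|_{n,2}+\|\delta\|_\infty\|\delta\|_{n,2}^2\big).
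\end{align*}
The last term is $o_P(1/n)$ by Lemma~\ref{gauss}(c) and \eqref{delta}.

{\bf Localization:} Let $F_n(\delta)$ be the objective in \eqref{hal} at $g_n+\Gamma+\delta$. Removing $g_n$ from the two penalty terms in $F_n(\delta)-F_n(0)$ changes this difference by at most $2\lambda J_n(g_n)=O(1/n)$. Also $|H_n(e_n,\delta)|\le K\|e_n\|_{n,2}\|\delta\|_{n,2}$. Collecting the bounds,
\begin{equation}\label{key}
F_n(\delta)-F_n(0)\ge\frac{\|\delta\|^2}{2K}+T_n(\delta)-\frac{(1+\rho)W_n+o_P(1)}n,
\end{equation}
where $W_n=O_P(1)$ does not depend on $\rho$.

If $\|\delta\|=\rho n^{-1/2}$, then \eqref{vi} bounds the right side below by $n^{-1}\{\rho^2/(2K)-(1+\rho)W_n-o_P(1)\}$. For large $\rho$ and $n$ this is positive with probability at least $1-\eta/2$.

If instead $J_n(\delta)=3\bar C$, then $J_n(\Gamma+\delta)-J_n(\Gamma)\ge\bar C$, and
\[
T_n(\delta)\ge\lambda\bar C-K^2\|\Gamma\|\|\delta\|-n^{-1/2}|\zeta|_\infty|\delta|_1\ge\frac{N-\Ot_P(\sqrt{M_*})}n .
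\]
Since $\sqrt{M_*}\le N^{5/8}$ and $N$ grows polynomially in $n$, the right side of \eqref{key} is again positive, with probability tending to one.

Every ray from $0$ in $\{J_n<\infty\}$ leaves $\cK_\rho$ at a point of one of these two kinds. By convexity, $F_n>F_n(0)$ outside $\cK_\rho$. Finally, $\cK_\rho$ is compact and $F_n$ is lower semicontinuous in supremum norm, so the minimum is attained.
\end{proof}

\subsection{Completion of the proof}

Write $\Delta=Q_n-Q_0=e_n+\Gamma+\delta_n$. Lemma~\ref{compare} gives the central estimate
\begin{equation}\label{central}
\|\Delta-\Gamma\|=O_P(n^{-1/2}).
\end{equation}

{\bf Part (i).} By \eqref{delta}, $\|\delta_n\|_{n,4}^2\le\|\delta_n\|_\infty\|\delta_n\|_{n,2}=o_P(n^{-1/2})$. Combining this with Lemma~\ref{gauss} and the bounds on $e_n$, we get
\begin{equation}\label{small}
\|\Delta\|=\Ot_P(\sqrt{N/n}),\qquad\|\Delta\|_\infty=o_P(1),\qquad\|\Delta\|_{n,2}\le c\|\Delta\|_{n,4}=o_P(n^{-1/4}).
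\end{equation}

{\bf Parts (ii) and (iii).} We first show that, for nonrandom and uniformly bounded functions $v_n(x,O)$,
\begin{equation}\label{equi}
(P_n-P_0)\int v_n\Delta\,d\mu_O=o_P(n^{-1/2}).
\end{equation}
The contribution of $e_n$ has variance $O(n^{-2})$. For $f=\Gamma+\delta_n$, the contribution of $\Pi^\perp f$ is at most $c\|\Pi^\perp f\|_{n,1}=o_P(n^{-1/2})$, by \eqref{tail}. Each $(P_n-P_0)\int v_n\psi_\nu\,d\mu_O$ has variance $O(1/n)$. By Cauchy--Schwarz, $\Pi f$ therefore contributes $\|f\|\,\Ot_P(\sqrt{M/n})=\Ot_P(\sqrt{NM}/n)=o_P(n^{-1/2})$. This proves \eqref{equi}.

Define $r_n(g)=\sqrt n\{H(g,\Delta)-S_n(g)\}$. Let $q$ be a polynomial. It belongs to $D^m$ by Taylor's formula, so $q^{[n]}$ is defined by \eqref{move}. By optimality of $Q_n$, the derivative of $P_nL$ at $Q_n$ in the direction $q^{[n]}$ is at most $\lambda J_n(q^{[n]})=O(1/n)$ in absolute value. By (A2), this derivative equals
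\[
-S_n(q^{[n]})+H_n(q^{[n]},\Delta)+O(\|\Delta\|_{n,2}^2).
\]
Using \eqref{small}, and \eqref{equi} with $v_n=\ell''q^{[n]}$, we conclude that $r_n(q^{[n]})=o_P(1)$.

For every nonrandom $g\in L^2$,
\[
|r_n(g)|\le\sqrt n|H(g,\Gamma)|+\sqrt n|S_n(g)|+K^2\|g\|\sqrt n\|\Delta-\Gamma\|.
\]
The first two terms have second moments at most $c\|g\|^2$, by Lemma~\ref{gauss}(a) and (A1)--(A3). The third is $\|g\|$ times an $O_P(1)$ variable that does not depend on $g$. Given $h\in L^2$, write $r_n(h)=r_n(q^{[n]})+r_n(h-q^{[n]})$. Let $n\to\infty$, and then let $q\to h$ in $L^2$. This proves (ii). Part (iii) follows from (i), (ii) and \eqref{param}.

{\bf Part (iv).} Finite-dimensional convergence follows from (ii). The class $\cH$ is totally bounded by Sudakov's inequality, so it remains to prove asymptotic equicontinuity. Let $\cH_\eta=\{h-h':h,h'\in\cH,\ \|h-h'\|\le\eta\}$ and let $\mathbb W$ be the isonormal process. Talagrand's comparison theorem (Vershynin, 2018, Section 8.6) states that a centered process whose increments have subgaussian norm at most $b\|g-g'\|$ has expected supremum at most $cb$ times that of $\mathbb W$. By Lemma~\ref{gauss}(a),
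\[
\sup_nE\sup_{g\in\cH_\eta}\sqrt n|H(g,\Gamma)|\le c\,E\sup_{g\in\cH_\eta}\mathbb W(g),
\]
and the right side tends to zero as $\eta\to0$ because $\cH$ is pregaussian. By \eqref{central}, the supremum of $\sqrt n|H(g,\Delta-\Gamma)|$ over $\cH_\eta$ is at most $\eta\,O_P(1)$. This proves (iv). \qed

\section{Proofs of Theorems~\ref{lower} and~\ref{threshold}}

\begin{proof}[Proof of Theorem~\ref{lower}]
The proof combines Le Cam's contiguity argument for superefficiency with the Baire category theorem. Let $\mathbb B=L^2$ in case (a) and $\mathbb B=L^\infty$ in case (b). For $Q,Q'\in\mathcal B^\alpha$, the likelihood ratio of $P_{Q'}^n$ with respect to $P_Q^n$ has second moment at most
\begin{equation}\label{chi}
\exp(cn\|Q'-Q\|^2).
\end{equation}

{\bf Bump functions:} Fix $b\in C_c^\infty(0,1)$ with unit $L^2$ norm, and let $w$ be its Riemann--Liouville derivative of order $\alpha+1$. Then $b(x)=\int_0^\infty(x-u)_+^\alpha w(u)\,du/\alpha!$. The function $w$ is locally bounded and $O(u^{-\alpha-2})$ at infinity, so it is integrable. By rescaling, the orthonormal functions $b_i(x)=\sqrt r\,b(rx_1-i)$, $0\le i<r$, satisfy $\|b_i\|_{v,\alpha}\le cr^{\alpha+1/2}$.

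{\bf One perturbation:} Fix $Q\in\mathcal B^\alpha$, $t>0$ and $0<\eta<1-\|Q\|_{v,\alpha}$. In case (a), take $r=\lfloor c'n^{1/(2\alpha+1)}\rfloor$ and let $g$ be uniform on $\{b_0,\dots,b_{r-1}\}$. In case (b), take $r=\lfloor c'n^{1/(2\alpha+2)}\rfloor$ and let $g=r^{-1/2}\sum_i\pm b_i$ with independent fair signs. In both cases $\|g\|=1$ and $\|g\|_{\mathbb B}$ is bounded by a constant depending only on $b$. For small $c'>0$ we also have $\|tg/\sqrt n\|_{v,\alpha}\le\eta$.

Averaging over $g$ only, Bessel's inequality and the assumed rate give
\[
E_g\,n\langle g,\hat Q_n-Q\rangle^2\le(n/r)\|\hat Q_n-Q\|^2=o_P(1)\quad\text{under }Q.
\]
By Jensen's inequality, $E_gE_Q\min(1,n\langle g,\hat Q_n-Q\rangle^2)\to0$. So we can choose nonrandom values $g_n$ of $g$ with $\sqrt n\langle g_n,\hat Q_n-Q\rangle\to0$ in probability under $Q$. By \eqref{chi}, the same holds under $Q_n'=Q+tg_n/\sqrt n$. Consequently $\sqrt n\langle g_n,\hat Q_n-Q_n'\rangle\to-t$ in probability under $Q_n'$.

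{\bf Infinitely many perturbations:} Start from $Q^{(0)}=0$ and $n_0=1$. At stage $l\ge1$, apply the previous step to $Q^{(l-1)}$ with $t=l$ and $\eta=2^{-l-1}/n_{l-1}$. This gives $n_l>n_{l-1}$ and functions $h_l$ and $Q^{(l)}$ with $\|Q^{(l)}-Q^{(l-1)}\|_{v,\alpha}\le2^{-l-1}/n_{l-1}$ and
\[
P_{Q^{(l)}}\big(\sqrt{n_l}\,|\langle h_l,\hat Q_{n_l}-Q^{(l)}\rangle|>l/2\big)\ge0.9 .
\]
The $h_l$ are bounded in $\mathbb B$. The limit $Q_0$ of the $Q^{(l)}$ lies in $\mathcal B^\alpha$ and satisfies $\|Q_0-Q^{(l)}\|_\infty\le c/n_l$. By \eqref{chi}, the total variation distance between the laws of $n_l$ observations under $Q_0$ and under $Q^{(l)}$ tends to zero. Writing $Z_n(h)=\sqrt n\langle h,\hat Q_n-Q_0\rangle$, we obtain
\begin{equation}\label{hump}
P_{Q_0}(|Z_{n_l}(h_l)|>l/4)\ge0.8\quad\text{for all large }l.
\end{equation}

{\bf A single direction:} Suppose that $Z_n(h)=O_P(1)$ under $Q_0$ for every $h\in\mathbb B$. The sets $\{h:\sup_nP_{Q_0}(|Z_n(h)|>R)\le1/4\}$, $R\in\mathbb N$, then cover $\mathbb B$. They are closed by Fatou's lemma, so one of them contains a ball, of radius $\tau$ say. Taking differences shows that $P_{Q_0}(|Z_n(h)|>2R)\le1/2$ for all $n$ and all $\|h\|_{\mathbb B}<\tau$. This contradicts \eqref{hump}.
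\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
{\bf Necessity:} Suppose that $\hat Q_n$ has the stated efficiency property, and fix $Q\in\mathcal B^\alpha$. At $Q$, the canonical gradient of $\int Q^2$ is twice that of the linear parameter with the bounded representer $h=Q$. Subtracting the two asymptotic expansions gives
\[
\|\hat Q_n-Q\|^2=\Big(\int\hat Q_n^2-\int Q^2\Big)-2\langle Q,\hat Q_n-Q\rangle=o_P(n^{-1/2}).
\]
For $\alpha\le1/2$ we have $\alpha/(2\alpha+1)\le1/4$, so Theorem~\ref{lower}(a) gives a contradiction. For $\alpha=0$, Theorem~\ref{lower}(b) gives one with bounded $h$.

{\bf Sufficiency:} Let $\alpha>1/2$. Since $\gamma_m\to1/2$, we can choose an integer $m\ge\alpha$ and a number $\gamma$ with $1/(2\alpha+1)<\gamma<\gamma_m$. Take $U_n=[0,1]$ and $\lambda_n=n^{-1/2-(m+1/2)\gamma}$. This penalty is allowed by Theorem~\ref{main}, with $N=n^\gamma$. It remains to verify \eqref{approx} for $Q_0\in D^\alpha$.

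Let $\chi$ be smooth, equal to $0$ on $(-\infty,1/2]$ and equal to $1$ on $[1,\infty)$. Then
\[
y_+^\alpha=y_+^\alpha\chi(y)+\sum_{j\ge1}y_+^\alpha\{\chi(2^jy)-\chi(2^{j-1}y)\}.
\]
Put $y=x-u$. By rescaling and Taylor's formula, the term of index $j\ge0$ has supremum norm $O(2^{-j\alpha})$, $L^2$ norm $O(2^{-j(\alpha+1/2)})$ and $\|\cdot\|_{v,m}$ norm $O(2^{j(m-\alpha)})$, uniformly in $u\in[0,1]$. Assign the polynomial factors to $j=0$. Taking tensor products and integrating against the measure that represents $Q_0$, we obtain $Q_0=\sum_{j\in\mathbb N_0^k}q_j$, where $q_j$ obeys the same three bounds with $|j|$ in place of $j$.

Let $g_n=\sum_{2^{|j|}\le N}q_j$. Then $\|g_n-Q_0\|_\infty=\Ot(N^{-\alpha})$ and
\[
\|g_n-Q_0\|=\Ot(N^{-\alpha-1/2}),\qquad\lambda_nJ_n(g_n)=\Ot(n^{-1/2}N^{-\alpha-1/2}).
\]
Since $\gamma(\alpha+1/2)>1/2$, condition \eqref{approx} holds.
\end{proof}

\end{document}
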